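\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bd}{\mathbf{d}}

\title{The normalizing constant of sparse degree based ERGMs:\\ a short proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of Mukherjee's theorem on the normalizing constant and the degree distribution of sparse Exponential Random Graph Models with degree dependent weights. The upper bound comes from a Gaussian moment, and the lower bound from differentiating one polynomial and completing a square. No large deviation principle or asymptotic enumeration of graphs is used. The proof covers both cases of the theorem at once, under the weakest growth condition that keeps the limit finite for every value of the edge parameter.
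\end{abstract}

\section{Introduction}

Exponential Random Graph Models (ERGMs) are a standard tool for describing social networks. Models built from subgraph counts often concentrate on nearly empty or nearly complete graphs, and Snijders et al.\ \cite{SPRH} proposed modified statistics to avoid this degeneracy. For statistics that are sums of a function of the degrees, Mukherjee \cite{Muk} explained why the modification works. His main result \cite[Theorem 1.4]{Muk} finds the limiting log normalizing constant in the sparse regime, and shows that the degree distribution concentrates near finitely many explicit laws.

The answer is a maximum over one real variable, but the proof in \cite{Muk} reaches it through large deviations on a space of probability measures. This paper gives a proof that works with the one real variable throughout, and needs only calculus and the inequalities of Jensen and Markov.

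\subsection{Outline of the paper}

Section \ref{sec:model} defines the model. Section \ref{sec:main} states the theorem and compares the proof with earlier ones, and Section \ref{sec:eg} gives two illustrations. Section \ref{sec:proofs} states three lemmas, from which the theorem is deduced in Section \ref{sec:thm}. The lemmas are proved in Section \ref{sec:lem}.

\subsection{The model}\label{sec:model}

\begin{defn}
Write $\cG_n$ for the set of simple graphs on $\{1,\dots,n\}$. A graph $G\in\cG_n$ has $E(G)$ edges and degree sequence $\bd(G)=(d_1(G),\dots,d_n(G))$. Its empirical degree distribution is the measure $\mu_n^G:=\frac1n\sum_j\delta_{d_j(G)}$ on $\N_0:=\{0,1,2,\dots\}$. The mean of a function $\psi$ under a measure $\mu$ is written $\mu[\psi]$.

For $f:\N_0\to\R$ and $0<\beta<n$, the model is the probability mass function
\[
\Q_{n,\beta,f}(G):=\Big(\frac\beta n\Big)^{E(G)}\Big(1-\frac\beta n\Big)^{\binom n2-E(G)}
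\exp\Big\{\sum_{j=1}^nf(d_j(G))-Z_n(\beta,f)\Big\}
\]
on $\cG_n$, with log normalizing constant $Z_n(\beta,f)$.
\end{defn}

The theorem in \cite{Muk} assumes that either
\begin{center}
(i) $|f(i)|=o(i\log i)$, \qquad or \qquad (ii) $f$ is non-increasing.
\end{center}
Case (i) contains the geometrically weighted degree and alternating $k$-star statistics of \cite{SPRH}, and case (ii) contains star counts with a negative coefficient. In both cases $\limsup_i f(i)/(i\log i)\le0$, so both imply
\begin{equation}\label{eq:growth}
\lim_{i\to\infty}\Big\{\frac{f(i)}i-\frac12\log i\Big\}=-\infty .
\end{equation}
This is the only assumption on $f$ that will be used.

\subsection{Statement of main results}\label{sec:main}

\begin{defn}
Let $f$ satisfy \eqref{eq:growth}. For $u\ge0$ put
\[
\Phi(u):=\sum_{i=0}^\infty e^{f(i)}\frac{u^i}{i!},\qquad
\sigma_u(i):=\frac{e^{f(i)}u^i}{i!\,\Phi(u)},\qquad
m(u):=\sum_{i=0}^\infty i\sigma_u(i)=\frac{u\Phi'(u)}{\Phi(u)} .
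\]
(The series converge by Lemma \ref{lem:var}. In \cite{Muk}, $\log\Phi(u)$, $\sigma_u$ and $m(u)$ are written $Z(u,f)$, $\sigma_{u,f}$ and $m(u,f)$.) With the convention $0\log0=0$, set
\begin{align}
F(u)&:=\log\Phi(u)-m(u)\log u+\frac{m(u)}2\log(\beta m(u))-\frac{m(u)}2,\notag\\
J(\beta,f)&:=\sup_{u\ge0}\Big\{F(u)-\frac\beta2\Big\}.\label{eq:J}
\end{align}
Finally, let
\[
H(u):=\log\Phi(u)-\frac{u^2}{2\beta},\qquad H^*:=\sup_{u\ge0}H(u).
\]
\end{defn}

The following statement contains \cite[Theorem 1.4]{Muk}.

\begin{thm}\label{thm:main}
Let $\beta>0$, and let $f:\N_0\to\R$ satisfy \eqref{eq:growth}.
\begin{enumerate}
\item[(a)] We have $\displaystyle\lim_{n\to\infty}\frac1nZ_n(\beta,f)=J(\beta,f)=H^*-\frac\beta2$.

\item[(b)] The maximizers in \eqref{eq:J} form a non-empty finite set $\{u_1,\dots,u_k\}\subset(0,\infty)$, and $u_l^2=\beta m(u_l)$ for each $l$. If $\psi:\N_0\to\R$ satisfies $|\psi(i)|=O(i\log i)$ as $i\to\infty$, then for every $\varepsilon>0$,
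\[
\limsup_{n\to\infty}\frac1n\log\Q_{n,\beta,f}\Big(\min_{1\le l\le k}\big|\mu_n^G[\psi]-\sigma_{u_l}[\psi]\big|\ge\varepsilon\Big)<0 .
\]
In particular, the minimum tends to $0$ in probability.
\end{enumerate}
\end{thm}

It was suggested in \cite{Muk} that the one sided condition $\limsup_if(i)/(i\log i)=0$ might suffice, and Theorem \ref{thm:main} confirms this. The proof also shows that \eqref{eq:growth} cannot be relaxed if all $\beta$ are to be allowed.

\begin{cor}\label{cor:sharp}
For $f:\N_0\to\R$, the sequence $Z_n(\beta,f)/n$ has a finite limit for every $\beta>0$ if and only if \eqref{eq:growth} holds.
\end{cor}

\begin{remark}
The proof in \cite{Muk} starts from the large deviation principle for $\mu_n^G$ under the Erd\H os--R\'enyi law \cite{BC,DM}. Its lower bound uses exponential approximation and Varadhan's lemma in case (i), and also the FKG inequality in case (ii). Its upper bound is a sum over degree frequency vectors, controlled by Stirling's formula and the asymptotics of integer partitions. A variational problem over measures then has to be solved. None of these steps is needed here.

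The closest direct argument we know is that of Grimmett and Janson \cite{GJ}. They prove the analogous theorem for the Erd\H os--R\'enyi graph conditioned to have all degrees in a given set, which formally corresponds to $e^{f(i)}\in\{0,1\}$. They show that the degree frequencies of a random multigraph concentrate near their mode, and then transfer the result to simple graphs. The lower bound below is proved on simple graphs from the start, so there is no mode to locate, no parity constraint, and no probability of simplicity to estimate. More recently, Liu, Liu and Lu \cite{LLL} obtained finer results for a model containing the two-star penalty $f(i)=-b\binom i2$, $b\ge0$. There the equation $u^2=\beta m(u)$ has only one positive root, whereas Theorem \ref{thm:main} has to select among several.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The functions $H$ and $F$, and the fact that they have the same maximizers, appear for $\{0,1\}$ weights in \cite[Section 4]{GJ}. The count in Lemma \ref{lem:upper} is the easy half of the configuration model \cite{Bol}; see also \cite{PR}. Writing weighted sums over multigraphs as Gaussian integrals is familiar in physics \cite{BCK,Sod}. Lemma \ref{lem:lower} is modelled on Guerra's interpolation \cite{Gue}, in the form used for the Curie--Weiss model \cite{Bar}. The step that is new, to our knowledge, is the interpolating polynomial \eqref{eq:A}, which carries that method over to simple graphs with degree weights.
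\end{remark}

\subsection{Scope for future work}

When $k>1$, estimates on the exponential scale do not say how the mass is shared among $\sigma_{u_1},\dots,\sigma_{u_k}$. Also, the interpolation relies on the fact that inserting an edge multiplies the weight of a graph by one factor for each endpoint. Statistics involving triangles lack this property, and would need a different interpolation.

\section{Some examples}\label{sec:eg}

\subsection{Isolated vertices}
For $f(i)=\theta1_{\{i=0\}}$ one has $\Phi(u)=e^u+e^\theta-1$, so the limit studied in \cite[Section 2.3]{Muk} becomes
\[
J(\beta,f)=\max_{u\ge0}\Big\{\log(e^u+e^\theta-1)-\frac{u^2}{2\beta}\Big\}-\frac\beta2 .
\]

\subsection{Factorial weights}
For $f(i)=\theta\log i!$ one has $\sigma_u(i)\propto u^i/(i!)^{1-\theta}$, and \eqref{eq:growth} holds exactly when $\theta<1/2$. In the range $0<\theta<1/2$ Theorem \ref{thm:main} applies, although neither (i) nor (ii) holds.

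\section{Proofs of main results}\label{sec:proofs}

Throughout, $n>2\beta$, and $t:=\beta/(n-\beta)$, so that $nt\to\beta$. For $B\subset\N_0^n$ put
\[
W_n(B):=\sum_{G\in\cG_n:\ \bd(G)\in B}t^{E(G)}\prod_{j=1}^ne^{f(d_j(G))},\qquad W_n:=W_n(\N_0^n).
\]
Taking the factor $(1-\beta/n)^{\binom n2}$ out of the definition of the model gives
\begin{equation}\label{eq:W}
\Q_{n,\beta,f}(\bd(G)\in B)=\frac{W_n(B)}{W_n},\qquad Z_n(\beta,f)=\log W_n-\frac{n\beta}2+O(1).
\end{equation}

Three lemmas are needed. The first is calculus in one variable, the second compares the degrees with an i.i.d.\ sample, and the third is the interpolation bound.

\begin{lem}\label{lem:var}
Assume \eqref{eq:growth}.
\begin{enumerate}
\item[(a)] We have $e^{f(i)}=O(\sqrt{i!})$, the function $\Phi$ is entire, and $\log\Phi(u)=o(u^2)$ as $u\to\infty$.
\item[(b)] The functions $F$ and $H$ have the same supremum and the same maximizers on $[0,\infty)$. The maximizers form a non-empty finite subset of $(0,\infty)$, and each satisfies $u^2=\beta m(u)$.
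\end{enumerate}
\end{lem}

\begin{lem}\label{lem:upper}
Assume \eqref{eq:growth}. There is a constant $C=C(\beta,f)$ such that for all $B\subset\N_0^n$,
\[
W_n(B)\le C\sqrt n\,\sup_{u\ge0}\Big\{e^{(n-2\beta)H(u)}\sigma_u^{\otimes n}(B)\Big\}.
\]
\end{lem}

\begin{lem}\label{lem:lower}
Let $f:\N_0\to\R$ be arbitrary. For an integer $K\ge1$ let $\Phi_K(u):=\sum_{i=0}^Ke^{f(i)}u^i/i!$. There is a constant $C_K$, depending only on $f$ and $K$, such that for all $u\ge0$,
\[
\log W_n\ge n\log\Phi_K(u)-\frac{u^2}{2t}-C_K\,nt .
\]
\end{lem}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:sharp}}\label{sec:thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Lemma \ref{lem:upper} with $B=\N_0^n$ gives $\limsup_n\frac1n\log W_n\le H^*$. Since $nt\to\beta$, Lemma \ref{lem:lower} gives
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\frac1n\log W_n\ge\log\Phi_K(u)-\frac{u^2}{2\beta}.
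\end{equation}
Let $K\to\infty$ and then maximize over $u$, to conclude that $\frac1n\log W_n\to H^*$. Now apply \eqref{eq:W} and Lemma \ref{lem:var}(b).

\medskip
(b) The claims about $u_1,\dots,u_k$ are in Lemma \ref{lem:var}(b). Put $a_l:=\sigma_{u_l}[\psi]$ and
\[
B_n:=\Big\{\bd\in\N_0^n:\ \Big|\frac1n\sum_{j=1}^n\psi(d_j)-a_l\Big|\ge\varepsilon\text{ for all }l\Big\}.
\]
Since $e^{f(i)}=O(\sqrt{i!})$ and $|\psi(i)|=O(\log i!)$, we have $e^{f(i)+\lambda_0|\psi(i)|}/i!=O((i!)^{-1/4})$ for some $\lambda_0>0$. Hence $L(u,\lambda):=\log\sigma_u[e^{\lambda\psi}]$ is finite and smooth for $u>0$, $|\lambda|<\lambda_0$, with $L(u_l,0)=0$ and $\partial_\lambda L(u_l,0)=a_l$. We can therefore fix $\lambda\in(0,\lambda_0)$ so small that, for each $l$, the two inequalities
\[
L(u,\pm\lambda)\mp\lambda a_l<\lambda\varepsilon/2
\]
hold at $u=u_l$, and so on an open neighborhood $V_l$ of $u_l$. For $u\in V_l$, Markov's inequality gives
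\[
\sigma_u^{\otimes n}(B_n)\le\sum_\pm e^{n\{L(u,\pm\lambda)\mp\lambda a_l-\lambda\varepsilon\}}\le2e^{-n\lambda\varepsilon/2}.
\]
Outside $V_1\cup\dots\cup V_k$ we have $H\le H^*-\delta$ for some $\delta>0$, because $H$ is continuous and tends to $-\infty$. Thus Lemma \ref{lem:upper} yields
\[
\limsup_{n\to\infty}\frac1n\log W_n(B_n)\le H^*-\min(\delta,\lambda\varepsilon/2).
\]
As $\frac1n\log W_n\to H^*$, the result follows from \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Sufficiency is Theorem \ref{thm:main}. If \eqref{eq:growth} fails, there is $b\in\R$ such that $f(K)\ge\frac K2\log K-bK$ for infinitely many $K$. The bound \eqref{eq:liminf} holds for every $f$. For such $K$ take $u=\sqrt{\beta K}$. Since $\Phi_K(u)\ge e^{f(K)}(u/K)^K$, the right side of \eqref{eq:liminf} is at least $\frac K2(\log\beta-2b-1)$. Hence $Z_n(\beta,f)/n\to\infty$ whenever $\beta>e^{2b+1}$.
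\end{proof}

\subsection{Proofs of Lemmas \ref{lem:var}, \ref{lem:upper} and \ref{lem:lower}}\label{sec:lem}

\begin{proof}[Proof of Lemma \ref{lem:var}]
(a) Fix $\eta>0$. By \eqref{eq:growth} and $i!\ge(i/e)^i$, there is $C_\eta$ such that $e^{f(i)}\le C_\eta(\eta/2)^i\sqrt{i!}$ for all $i$. Using $y^i/i!\le e^y$ with $y=\eta^2u^2$, we get
\[
e^{f(0)}\le\Phi(u)\le C_\eta\sum_{i=0}^\infty2^{-i}\sqrt{\frac{(\eta u)^{2i}}{i!}}\le2C_\eta e^{\eta^2u^2/2}\qquad(u\ge0).
\]
Since $\eta$ is arbitrary, all three claims follow.

\medskip
(b) By (a), $H(u)\to-\infty$ as $u\to\infty$, and $H'(0)=e^{f(1)-f(0)}>0$. So the maximizers of $H$ form a non-empty compact set $M\subset(0,\infty)$. It is finite because $H$ is real analytic and not constant. On $M$ we have $0=H'(u)=m(u)/u-u/\beta$, that is, $u^2=\beta m(u)$.

Now take any $u>0$ and put $v:=\sqrt{\beta m(u)}$. By Jensen's inequality,
\[
\frac{\Phi(v)}{\Phi(u)}=\sum_{i=0}^\infty\sigma_u(i)\Big(\frac vu\Big)^i\ge\Big(\frac vu\Big)^{m(u)},
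\]
with equality only if $v=u$, as $\sigma_u$ is not a point mass. Therefore
\[
F(u)=\log\Phi(u)+m(u)\log\frac vu-\frac{v^2}{2\beta}\le H(v)\le H^*,
\]
with equality throughout if and only if $u=v\in M$. Since $v=u$ for every $u\in M$, this happens exactly when $u\in M$. Finally, $F(0)=H(0)<H^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Let $\bd\in\N_0^n$ have sum $2r$. The edges of a graph with degree sequence $\bd$ can be ordered and oriented in $2^rr!$ ways. Each way gives a different word of length $2r$ in which the letter $j$ occurs $d_j$ times, and the word determines the graph. There are $(2r)!/\prod_jd_j!$ such words, hence at most $(2r)!/(2^rr!\prod_jd_j!)$ such graphs.

Let $U$ be the absolute value of a centered normal variable with variance $t$. Then $\E U^{2r}=t^r(2r)!/(2^rr!)$, and so
\[
W_n(\{\bd\})\le\E\prod_{j=1}^n\frac{e^{f(d_j)}U^{d_j}}{d_j!}=\E\big[\Phi(U)^n\sigma_U^{\otimes n}(\{\bd\})\big].
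\]
This also holds when $\bd$ has odd sum, as the left side is then $0$. Summing over $\bd\in B$ and using $1/t=n/\beta-1$,
\[
W_n(B)\le\sqrt{\frac2{\pi t}}\int_0^\infty e^{(n-2\beta)H(u)}\sigma_u^{\otimes n}(B)\cdot\Phi(u)^{2\beta}e^{-u^2/2}\,du .
\]
The function $\Phi(u)^{2\beta}e^{-u^2/2}$ is integrable by Lemma \ref{lem:var}(a), and $1/t\le n/\beta$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Let $P_d$ be the $d$-th derivative of $\Phi_K$. Thus $P_{K+1}=0$, and $P_d(x)=\sum_{i=0}^{K-d}e^{f(d+i)}x^i/i!$ for $0\le d\le K$. With $c:=\max_{0\le i<K}e^{f(i+1)-f(i)}$, comparing coefficients gives
\begin{equation}\label{eq:ratio}
P_d(x)>0,\qquad 0\le P_{d+1}(x)\le cP_d(x)\qquad(0\le d\le K,\ x\ge0).
\end{equation}
In this proof, sums over $G$ run over the graphs in $\cG_n$ with all degrees at most $K$. For $s\in[0,1]$ define, with $0^0=1$,
\begin{equation}\label{eq:A}
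A(s):=\sum_Gw_s(G),\qquad w_s(G):=(st)^{E(G)}\prod_{j=1}^nP_{d_j(G)}\big((1-s)u\big).
\end{equation}
Only the empty graph contributes at $s=0$, and $P_d(0)=e^{f(d)}$, so
\[
A(0)=\Phi_K(u)^n,\qquad A(1)\le W_n .
\]
To compute $A'(s)$, put
\[
\rho_j(G):=\frac{P_{d_j(G)+1}((1-s)u)}{P_{d_j(G)}((1-s)u)},\qquad R(G):=\sum_{j=1}^n\rho_j(G).
\]
Differentiating the product in $w_s(G)$ gives $-uR(G)w_s(G)$. Differentiating $(st)^{E(G)}$ gives one term for each edge $\{i,j\}$ of $G$. This term equals $t\rho_i(G')\rho_j(G')w_s(G')$, where $G'$ is $G$ with that edge deleted. A graph $G'$ together with a non-edge $\{i,j\}$ of $G'$ arises in this way exactly once, unless $i$ or $j$ has degree $K$ in $G'$, in which case $\rho_i(G')\rho_j(G')=0$. Renaming $G'$ as $G$, we obtain the identity
\begin{equation}\label{eq:deriv}
A'(s)=\sum_Gw_s(G)\Big[\,t\sum_{i<j:\ \{i,j\}\notin G}\rho_i(G)\rho_j(G)-uR(G)\Big].
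\end{equation}
By \eqref{eq:ratio}, every $\rho_j$ lies in $[0,c]$. In $R^2=\sum_{i,j}\rho_i\rho_j$, at most $(K+1)n$ terms have $i$ equal or adjacent to $j$. So, with $C_K:=(K+1)c^2/2$, the bracket in \eqref{eq:deriv} is at least
\[
\frac t2R^2-uR-C_Knt=\frac{(tR-u)^2}{2t}-\kappa\ge-\kappa,\qquad\text{where }\kappa:=\frac{u^2}{2t}+C_Knt .
\]
Since $w_s(G)\ge0$, this gives $A'\ge-\kappa A$ on $[0,1]$. Hence $W_n\ge A(1)\ge e^{-\kappa}A(0)=e^{-\kappa}\Phi_K(u)^n$.
\end{proof}

\end{document}
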